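# A short proof of the Portaluri–Wu bounds on positive Floquet multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portaluri and Wu bounded from below the number of positive real Floquet multipliers of a reversible periodic orbit in terms of its Morse indices. We prove their theorems from one conservation law, one family of test functions, and the intermediate value theorem. There is no nondegeneracy assumption, and the proof uses no index theorem, spectral decomposition of the monodromy, or Jordan chains. The bound away from the multiplier 1 comes out in a stronger form, with geometric multiplicities in place of algebraic ones.

## 1. The theorem

Let $L(t,q,v)$, with $q,v\in\mathbb R^n$, be a $C^2$ Lagrangian satisfying
$$L(t+T,q,v)=L(t,q,v)=L(-t,q,-v).$$
Let $x$ be a classical $T$-periodic solution of the Euler–Lagrange equation with $x(T-t)=x(t)$. The Lagrangian need only be defined near this orbit. Put $h=T/2$ and, along $x$,
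$$P=L_{vv},\qquad Q=L_{vq},\qquad S=L_{qq}.$$
Assume that $P(t)$ is positive definite for all $t$. These matrices are continuous, $P$ and $S$ are symmetric, and reversibility gives
$$P(T-t)=P(t),\qquad Q(T-t)=-Q(t),\qquad S(T-t)=S(t).\tag{1}$$

**Indices.** The second variation is the symmetric form
$$B(y,w)=\int_0^T\bigl(\dot y^\top P\dot w+\dot y^\top Qw+y^\top Q^\top\dot w+y^\top Sw\bigr)\,dt .$$
Let $b(y,w)$ be the same integral over $[0,h]$. Write $B[y]=B(y,y)$ and $b[y]=b(y,y)$, and set
$$H_P=\{y\in H^1([0,T],\mathbb R^n):y(0)=y(T)\},\qquad H_D=H^1_0([0,h],\mathbb R^n).$$
The *index* of a form is the largest dimension of a subspace on which it is negative definite. Let $k$ be the index of $B$ on $H_P$, and let $k_D$ and $\nu_D$ be the index and nullity of $b$ on $H_D$. As usual, these numbers are finite because $P>0$. Put
$$\widetilde k=k-2k_D-\nu_D .$$

**Multipliers.** A *Jacobi field* is a solution $y$ of
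$$p=P\dot y+Qy,\qquad \dot p=Q^\top\dot y+Sy.$$
For $z=(p,y)$ this system reads
$$N\dot z=G(t)z,\qquad
N=\begin{pmatrix}0&I_n\\ I_n&0\end{pmatrix},\qquad
G=\begin{pmatrix}P^{-1}&-P^{-1}Q\\ Q^\top P^{-1}&S-Q^\top P^{-1}Q\end{pmatrix}.\tag{2}$$
Let $\gamma$ be its fundamental matrix, with $\gamma(0)=I$, and put $K=\gamma(h)$ and $M=\gamma(T)$. Both matrices are invertible.

Let $\nu_+$ be the number of eigenvalues of $M$ in $(0,\infty)$, counted with algebraic multiplicity. Let $a_1$ and $\nu_1$ be the algebraic and geometric multiplicities of the eigenvalue $1$, and put $\nu_+^*=\nu_+-a_1$. Finally, let
$$g_s=\sum_{0<\lambda<1}\dim\ker(M-\lambda I),\qquad g_u=\sum_{\lambda>1}\dim\ker(M-\lambda I).$$

**Theorem.** *Under these assumptions, $\widetilde k\ge0$ and the following hold.*

**(a)** *One has*
$$\nu_+\ge 2n-2\widetilde k\ge 2n-2k,\qquad \nu_+^*\ge 2n-2\widetilde k-a_1 .$$

**(b)** *Both $g_s$ and $g_u$ are at least $n-\widetilde k-\nu_1$. In particular,*
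$$\nu_+^*\ge 2n-2\widetilde k-2\nu_1\ge 2n-2k-2\nu_1 .$$

**(c)** *If $L$ is autonomous and $x$ is nonconstant, then $\nu_D\ge1$, $k\ge1$, and*
$$\nu_+\ge 2n-2\widetilde k\ge 2n-2k+2,\qquad
\nu_+^*\ge 2n-2\widetilde k-2\nu_1\ge 2n-2k+2-2\nu_1 .$$
*If moreover $a_1=2$, then $\nu_+^*\ge 2n-2k$.*

This contains both main theorems of Portaluri and Wu [PW, Theorems 1 and 2], under the same hypotheses.

## 2. Previous work and what is new

Ureña [U] proved that all multipliers of a reversible periodic minimizer are real and positive, extending a result of Offin for nondegenerate minimizers. Hu, Wu and Yang [HWY] compared Morse indices for general self-adjoint boundary conditions by means of the triple index. They deduced upper bounds on the geometric multiplicities of the nonreal multipliers of a brake orbit.

The algebraic bounds in the theorem are due to Portaluri and Wu [PW], and theirs is the only previous proof I know. They also announce a short note with a compressed version of the same argument, which I have not seen. Their proof has two halves.

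- **The variational half** [PW, Lemmas 2.1–2.2, Proposition 2.3] shows that $N(I-M)$ has exactly $\widetilde k$ positive eigenvalues. It splits the periodic problem into Neumann and Dirichlet problems. It then compares these by a Fredholm reduction and a normal form that pairs Dirichlet null vectors with boundary directions.
- **The spectral half** [PW, Lemmas 3.1–3.4, Proposition 3.5] splits $\mathbb R^{2n}$ into three spectral subspaces of $M$ and proves that they are orthogonal and nondegenerate for $N$. It shows that the inertia is balanced off the positive axis. At the multiplier $1$ it builds an isotropic subspace from Jordan chains.

The contribution of this note is a simpler argument for each half. Only an inequality is needed from the variational half, and Step 2 obtains it from explicit periodic test functions. The spectral half is replaced in Step 3 by counting sign changes of the ordered eigenvalues of the symmetric matrix $N(M-\lambda I)$. The same count for $M+\varepsilon N$ handles every degeneracy at $1$.

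The bounds on $g_s$ and $g_u$ are a by-product. They strengthen [PW, Corollary 4.1], where the count is algebraic.

Several ingredients are borrowed. Identities (3) and (5) below appear in [PW], and (3) is a form of the standard half-period factorization of a reversible monodromy. The pencil $N(I-tM)$ is used in [PW, Lemma 3.3], on a spectral subspace where it is never singular. Locating real eigenvalues of a symmetric pencil by the intermediate value theorem is a known technique; see Nakatsukasa and Noferini [NN]. Step 2 ends with the classical broken-Jacobi-field argument from the theory of conjugate points. No result of the cited papers is assumed.

## 3. Proof

### Step 1. A symmetric pencil

By (1) and (2), $G(T-t)^\top=G(t)$. Hence
$$\frac{d}{dt}\Bigl(\gamma(T-t)^\top N\gamma(t)\Bigr)
=\gamma(T-t)^\top\bigl(G(t)-G(T-t)^\top\bigr)\gamma(t)=0 .$$
Comparing $t=T$ with $t=h$ gives
$$NM=K^\top NK.\tag{3}$$
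Therefore the matrix
$$F(\lambda):=N(M-\lambda I)=K^\top NK-\lambda N$$
is symmetric for every real $\lambda$. **Let $r$ be the number of negative eigenvalues of $F(1)$.**

If $y$ is a Jacobi field, integration by parts gives
$$b(y,w)=p(h)^\top w(h)-p(0)^\top w(0)\qquad\text{for all }w\in H^1([0,h],\mathbb R^n).\tag{4}$$
Take $w=y$. Since $z^\top Nz=2p^\top y$ and $z(h)=Kz(0)$, we get
$$2\,b[y]=z(0)^\top F(1)\,z(0).\tag{5}$$
So there is an $r$-dimensional space $V$ of Jacobi fields on $[0,h]$ on which $b$ is negative definite.

### Step 2. Test functions show that $r\le\widetilde k$

Choose $U\subset H_D$ of dimension $k_D$ on which $b$ is negative definite. Let $Z$ be the kernel of $b$ on $H_D$, so that $\dim Z=\nu_D$. To each quadruple $(v,u_1,u_2,\zeta)\in V\times U\times U\times Z$ associate the function
$$y(t)=\begin{cases}(v+u_1+\zeta)(t),&0\le t\le h,\\[2pt] (v+u_2)(T-t),&h\le t\le T.\end{cases}$$
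The two pieces agree at $h$, and $y(0)=v(0)=y(T)$, so $y\in H_P$. By (4), $V$ is $b$-orthogonal to $H_D$, and so is $Z$ by definition. Using (1) on $[h,T]$, we obtain
$$B[y]=b[v+u_1+\zeta]+b[v+u_2]=2b[v]+b[u_1]+b[u_2].\tag{6}$$

Choose $E\subset H_P$ of dimension $k$ on which $B$ is negative definite, and let $E^\perp$ be its $B$-orthogonal complement. Then $H_P=E\oplus E^\perp$, and $B\ge0$ on $E^\perp$ by the maximality of $k$.

Suppose that $r+2k_D+\nu_D>k$. The requirement $y\in E^\perp$ consists of $k$ linear conditions, so some nonzero quadruple satisfies it. Then $B[y]\ge0$, and (6) forces
$$v=u_1=u_2=0,\qquad B[y]=0 .$$
By the Cauchy–Schwarz inequality for $B$ on $E^\perp$, the function $y$ is $B$-orthogonal to $E^\perp$. It is also $B$-orthogonal to $E$, and hence to all of $H_P$.

Thus $z=(P\dot y+Qy,\,y)$ solves (2) on $[0,T]$, weakly and therefore classically. But $z$ vanishes on $(h,T)$. By uniqueness for (2), $y\equiv0$, so $\zeta=0$ as well. This contradicts the choice of a nonzero quadruple. Therefore
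$$0\le r\le\widetilde k.\tag{7}$$

### Step 3. The intermediate value theorem

Let $\mu_1(\lambda)\le\dots\le\mu_{2n}(\lambda)$ be the eigenvalues of $F(\lambda)$. They are continuous functions of $\lambda$.

The matrix $N$ has eigenvalues $1$ and $-1$, each $n$ times. Since $F(0)=K^\top NK$ is congruent to $N$, and $F(\lambda)/\lambda\to-N$ as $\lambda\to+\infty$, we have
$$\mu_j(0)\le\mu_n(0)<0\quad\text{and}\quad \lim_{\lambda\to+\infty}\mu_j(\lambda)=-\infty\qquad\text{for all }j\le n.\tag{8}$$

Fix $\varepsilon$ with $0\le\varepsilon<-\mu_n(0)$ and put $M_\varepsilon=M+\varepsilon N$. Since $N^2=I$, we have $N(M_\varepsilon-\lambda I)=F(\lambda)+\varepsilon I$. Hence
$$\dim\ker(M_\varepsilon-\lambda I)=\#\{j:\mu_j(\lambda)=-\varepsilon\}.\tag{9}$$
If $j\le n$ and $\mu_j(1)>-\varepsilon$, then by (8) the function $\mu_j$ takes the value $-\varepsilon$ somewhere in $(0,1)$ and somewhere in $(1,\infty)$. Summing (9) over $\lambda$ gives, for each of the intervals $\Lambda=(0,1)$ and $\Lambda=(1,\infty)$,
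$$\sum_{\lambda\in\Lambda}\dim\ker(M_\varepsilon-\lambda I)\ \ge\ \#\{j\le n:\mu_j(1)>-\varepsilon\}.\tag{10}$$

**Proof of (b).** Take $\varepsilon=0$. The matrix $F(1)=N(M-I)$ has $r$ negative and $\nu_1$ zero eigenvalues, so $\mu_j(1)>0$ for $j>r+\nu_1$. By (10) and (7),
$$g_s,\ g_u\ \ge\ n-r-\nu_1\ \ge\ n-\widetilde k-\nu_1 .$$
The rest of (b) follows from $\nu_+^*\ge g_s+g_u$ and $\widetilde k\le k$.

**Proof of (a).** Take $\varepsilon>0$. Now $\mu_j(1)\ge0>-\varepsilon$ for every $j>r$. By (10), $M_\varepsilon$ has at least $2(n-r)$ positive eigenvalues. It therefore has at most $2r$ eigenvalues, counted algebraically, in the open set $\mathbb C\setminus[0,\infty)$.

Let $\varepsilon\to0$. The roots of the characteristic polynomial depend continuously on the matrix, so $M$ also has at most $2r$ eigenvalues in this open set. Since $0$ is not an eigenvalue of $M$,
$$\nu_+\ge2n-2r\ge 2n-2\widetilde k .$$
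The rest of (a) follows from $\nu_+^*=\nu_+-a_1$ and $\widetilde k\le k$.

### Step 4. The autonomous case

Part (c) follows by the usual time-translation argument, as in [PW]. The solution $x$ is $C^2$. For $y=\dot x$, the Euler–Lagrange equation gives
$$p=P\ddot x+Q\dot x=\frac{d}{dt}L_v(x,\dot x)=L_q(x,\dot x),$$
and hence $\dot p=Q^\top\dot y+Sy$. So $\dot x$ is a Jacobi field.

Symmetry and periodicity give $\dot x(0)=\dot x(h)=0$. Also, $\dot x\not\equiv0$ on $[0,h]$, because $x$ is symmetric and nonconstant. By (4), $\dot x$ is a nonzero element of $Z$. Thus $\nu_D\ge1$ and $0\le\widetilde k\le k-1$. Substituting this into (a) and (b) gives all of (c). $\qquad\blacksquare$

**Remark (the role of $\varepsilon$).** Take $n=1$, $L=\frac12(v^2-q^2)$ and $T=2\pi$. Then $k=1$, $k_D=0$, $\nu_D=1$ and $M=I$, so the bound $\nu_+\ge2n-2\widetilde k=2$ is attained. Here $\mu_1(\lambda)=-|1-\lambda|$ touches zero once without changing sign. Lowering the level from $0$ to $-\varepsilon$ turns this contact into two crossings, at the eigenvalues $1\pm\varepsilon$ of $M_\varepsilon$. This is the mechanism that replaces the analysis of the generalized eigenspace at $1$.
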